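\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\SE}{\mathbf{SE}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}

\begin{document}
\title{Soaring of flying saucers}
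\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eastwood and Nurowski obtained three flat parabolic geometries from man{\oe}uvres of a flying saucer. Two come from simple flying rules. The third, with symmetry $G_2$, was put in by hand on half of the configuration space, and they asked for a flying rule that produces it. We give such a rule: in every full turn the saucer is displaced by the first moment of the figure which its axis of rotation draws on a horizontal screen. This `soaring' rule yields a flat $G_2$ contact structure at all attitudes except the two horizontal ones, invariant under a $4$-dimensional group of rigid motions. Both numbers are optimal for flat $G_2$ man{\oe}uvres that do not depend on position, and we classify all such man{\oe}uvres. We also determine exactly which connected groups of rigid motions can preserve a flat $G_2$ man{\oe}uvre, on a dense open set of configurations or on all of them.
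\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Is there a natural $G_2$ man{\oe}uvre?}
A \emph{flying saucer} is a disc in $\R^3$, with centre $\vec r$ and unit normal $\vec n$, whose velocity $\dot{\vec r}$ must lie in its own plane. We call $\vec n$ its \emph{attitude}. The configuration space $\cC=\R^3\times\bbS^2$ carries the contact distribution
$$\cD=\ker\omega^0,\qquad \omega^0=\vec n\cdot\der\vec r,$$
and the disc rotates about the \emph{axis} spanned by $\vec n\times\dot{\vec n}$.

Eastwood and Nurowski \cite{EN1} proved that keeping $\dot{\vec r}$ parallel to this axis (\emph{attacking}) makes $\cC$ a flat Legendrean contact manifold, and that keeping it orthogonal to the axis (\emph{landing}) makes $\cC$ a flat CR manifold. Both rules make sense everywhere and are invariant under the group $\SE(3)$ of rigid motions. Their third man{\oe}uvre gives the flat $G_2$ contact structure. It is defined only for $\vec n$ in a hemisphere, by writing Engel's field of twisted cubics in Darboux coordinates. In \cite[\S5.2]{EN1} they pose the problem of finding a rule which can be stated without any knowledge of this geometry, and from which the geometry follows.

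The closest further work known to us is the companion paper \cite{EN2}. It builds a $G_2$ contact structure on an open part of the configuration space from a projective structure and two $1$-forms, again by prescribing the cubic. Eastwood and Moy \cite{EM} computed the torsion of these structures.

In Section \ref{soar} we give a rule of the required kind. It speaks only of the area and the centroid of a plane figure, and it produces a flat $G_2$ contact structure wherever the disc is not horizontal (Theorem \ref{soarthm}). Unlike attacking and landing, it uses a vertical direction and a unit of length, and it loses two attitudes. In Sections \ref{pos} and \ref{sym} we show that none of these defects can be removed from a rule that is independent of position. We find all flat $G_2$ man{\oe}uvres invariant under translations (Theorem \ref{three}), show that each loses at least two attitudes (Theorem \ref{two}), and show that soaring is essentially the only one with a fourth Euclidean symmetry (Theorem \ref{unique}). This leads to a complete answer to the question of how Euclidean a $G_2$ man{\oe}uvre can be.

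\begin{theorem}\label{main}
Let $H$ be a connected Lie subgroup of $\SE(3)$.
\begin{enumerate}
\item $H$ preserves a flat $G_2$ man{\oe}uvre on a dense open subset of $\cC$ if and only if $H\neq\SE(3)$.
\item $H$ preserves a $G_2$ man{\oe}uvre on the whole of $\cC$ if and only if it acts freely on $\R^3$.
\item $H$ preserves a flat $G_2$ man{\oe}uvre on the whole of $\cC$ if and only if it acts freely, but not transitively, on $\R^3$.
\end{enumerate}
\end{theorem}

\subsection{Man{\oe}uvres and offsets}
We say that $(w^1,w^2,w^3,w^4)\in\R^4$ is \emph{in geometric progression} if it equals $(\xi^3,\xi^2\eta,\xi\eta^2,\eta^3)$ for some real $\xi,\eta$. Equivalently,
\begin{equation}\label{quadrics}
(w^2)^2=w^1w^3,\qquad (w^3)^2=w^2w^4,\qquad w^1w^4=w^2w^3 .
\end{equation}
A \emph{$G_2$ contact structure} on a contact $5$-manifold is a field of cones in the contact distribution of the following local form. There is a coframe $(\omega^1,\dots,\omega^4)$ on the distribution in which the Levi form is a multiple of
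\begin{equation}\label{levi}
\omega^1\wedge\omega^4-3\,\omega^2\wedge\omega^3,
\end{equation}
and the cone consists of the vectors whose components are in geometric progression. A \emph{$G_2$ man{\oe}uvre} is a smooth $G_2$ contact structure on an open subset of $(\cC,\cD)$. The cone is the set of permitted velocities. Its stabilizer is the irreducible $\GL(2,\R)\subset\GL(4,\R)$, and it determines up to scale the quartic
\begin{equation}\label{quartic}
\Upsilon=3(w^2w^3)^2-4w^1(w^3)^3-4(w^2)^3w^4+6w^1w^2w^3w^4-(w^1w^4)^2,
\end{equation}
see \cite[\S4]{EN1}.

An \emph{offset} is a map
$$(\vec r,\vec n)\mapsto\big(\vec r+\vec v(\vec n),\vec n\big),\qquad\text{where}\quad \vec n\cdot\der\vec v=0 .$$
It preserves $\omega^0$ and commutes with translations. Mechanically, it replaces the centre of the saucer by another reference point, which depends on the attitude.

\subsection{The flat model}\label{model}
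\emph{Engel's structure} $\cE$ is $\R^5$ with the contact form $\der Z-A\,\der X-B\,\der Y$ and the rule that
$$\big(\dot X,\ \dot Y,\ -\tfrac13\dot B,\ \dot A\big)\quad\text{is in geometric progression.}$$
A $G_2$ contact structure is \emph{flat} if it is locally isomorphic to $\cE$. Write $V_h$ for the contact vector field on which the contact form takes the value $h$. The infinitesimal symmetries of $\cE$ form the split real Lie algebra $\fg$ of type $G_2$. They are listed in \cite[\S4.4]{EN1}, and all have polynomial $h$. We need the Heisenberg algebra $\fu$ spanned by
$$V_1=\partial_Z,\quad V_A=-\partial_X,\quad V_B=-\partial_Y,\quad V_X=X\partial_Z+\partial_A,\quad V_Y=Y\partial_Z+\partial_B,$$
and the four symmetries with
\begin{equation}\label{hams}
h=3Y^2+BX,\qquad B^2-9AY,\qquad 3AX+BY,\qquad 3Z-BY .
\end{equation}
In the list of \cite{EN1} these four are $X_7$, $9X_9$, $3(X_5-X_8)$ and $3X_5$.

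We use two standard facts. For the first see \cite[\S1.5.2, \S3.2 and \S4.2.8]{CS}. The second is the theorem of Borel and Tits \cite{BT}.
\begin{itemize}
\item[(D)] Let $G=\mathrm{Aut}(\fg)$, and let $\cM$ be the $G$-orbit in $\mathbb P(\fg)$ of a long root vector. It carries a $G$-invariant $G_2$ contact structure, and $\cE$ is the dense open orbit of $\exp\fu$ in $\cM$. Let $N$ be a simply connected manifold with a flat $G_2$ contact structure. Any isomorphism from a connected open subset of $N$ onto an open subset of $\cM$ extends to a local isomorphism $\delta:N\to\cM$. This \emph{developing map} is unique up to $G$, and it identifies the infinitesimal symmetries of $N$ with $\fg$.
\item[(BT)] If a subalgebra $\fb$ of a real semisimple Lie algebra consists of nilpotent elements, then some parabolic subalgebra contains the normalizer of $\fb$ and has $\fb$ in its nilradical.
\end{itemize}

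For a local contact form $\theta$ on $\cM$ and a symmetry $V_h$, put $[h]=\theta(V_h)$. These functions describe the complement of $\cE$.

\begin{lemma}\label{boundary}
The set $\cE\subset\cM$ is given by $[1]\neq0$. At the points where $[1]=0$, the vector $\big([X],[Y],-\tfrac13[B],[A]\big)$ is in geometric progression.
\end{lemma}
\begin{proof}
On $\cE$ we have $[1]\ne0$ and $h=[h]/[1]$. If a sequence in $\cE$ tends to a point of $\cM$ with $[1]\neq0$, then $X,Y,A,B$ and $3Z-BY$ converge along it, so the limit lies in $\cE$. This proves the first claim. The identities
\begin{gather*}
3[Y]^2+[B][X]=[1][3Y^2+BX],\qquad [B]^2-9[A][Y]=[1][B^2-9AY],\\
3[A][X]+[B][Y]=[1][3AX+BY]
\end{gather*}
hold on $\cE$, hence everywhere. For $[1]=0$ they are the equations \eqref{quadrics}.
\end{proof}

\section{Soaring mode aerobatics - 5-dimensional $G_2$ contact structure}\label{soar}
Imagine that the saucer carries a horizontal screen at unit height above its centre, and that a lamp shines along the axis of rotation. As the attitude changes, a spot of light moves on the screen. The \emph{soaring mode} rule is this:
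\begin{quote}
\emph{In every full turn, the displacement of the saucer equals the area enclosed by the spot, multiplied by the vector from the centre of the saucer to the centroid of that area.}
\end{quote}
Areas and centroids of plane figures are known to model the flat $(2,3,5)$ distribution, in the generalized Dido problem \cite{Sa}. We were led to the rule by passing this model through the double fibration of \cite[\S4.5]{EN1}. The proofs below use neither.

\subsection{Soaring mode flying rule}
Let $\cC_*=\{\vec n\neq\pm\vec e_z\}\subset\cC$. On $\cC_*$ we use coordinates $(x,y,z,\phi,s)$, where $\vec r=(x,y,z)$ and
$$\vec n=\frac{\vec e+s\,\vec e_z}{\sqrt{1+s^2}},\qquad \vec e=(\cos\phi,\sin\phi,0),\qquad \vec f=(-\sin\phi,\cos\phi,0).$$
Thus $\phi$ is the compass bearing of the normal, and $s$ is the cotangent of the tilt. The distribution $\cD$ is the kernel of
$$\omega=\vec e\cdot\der\vec r+s\,\der z,\qquad\text{and}\qquad \der\omega=\der\phi\wedge(\vec f\cdot\der\vec r)+\der s\wedge\der z .$$
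The axis of rotation is spanned by $\dot\phi(\vec e_z-s\vec e)-\dot s\vec f$. It meets the screen when $\dot\phi\neq0$. The position of the spot relative to the centre is then
$$\vec q=(q_1,q_2,1)=\vec e_z-s\,\vec e-\tau\vec f,\qquad \tau=\dot s/\dot\phi .$$

A \emph{turn} is a motion in which $\phi$ increases by $2\pi$ and $s$ is a smooth $2\pi$-periodic function of $\phi$. During a turn the spot draws a closed curve. If $\nu$ is the winding number of this curve about $(q_1,q_2)$, then `area times centroid' means the first moment
$$\vec M=\iint \nu\,\vec q\ \der q_1\der q_2 .$$
A \emph{steering law} prescribes the velocity in terms of the attitude and its rate of change, independently of the parametrization of time. So it has the form
$$\dot{\vec r}=\dot\phi\,\vec F(\phi,s,\tau),$$
where $\vec F$ is smooth, $2\pi$-periodic in $\phi$ and orthogonal to $\vec n$. Its \emph{cone} at a point of $\cC_*$ is the closure in $\cD$ of the set of velocities which it permits. A steering law \emph{obeys the soaring rule} if the displacement of $\vec r$ in every turn is $\vec M$.

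\begin{proposition}\label{law}
Up to an offset, exactly one steering law obeys the soaring rule. It is
\begin{equation}\label{F0}
\vec F_0=\tfrac12(s^2-\tau^2)(\vec e_z-s\,\vec e)+\tfrac16\tau(\tau^2+3s^2)\vec f .
\end{equation}
\end{proposition}
\begin{proof}
Let a prime denote $\der/\der\phi$, so that $\vec e\,'=\vec f$, $\vec f\,'=-\vec e$ and $\tau=s'$. Then $\vec q\,'=-(s+s'')\vec f$ and $q_1q_2'-q_2q_1'=s(s+s'')$. By Green's formula,
$$\vec M=\oint\big(\tfrac13q_1,\tfrac13q_2,\tfrac12\big)(q_1\der q_2-q_2\der q_1)
=\int_0^{2\pi}s(s+s'')\big(\tfrac12\vec e_z-\tfrac13s\,\vec e-\tfrac13s'\vec f\,\big)\,\der\phi .$$
Comparing the coefficients of $\vec e_z,\vec e,\vec f$ shows that the last integrand equals
$$\vec F_0(\phi,s,s')+\Big(\tfrac12ss'\,\vec e_z-\tfrac13s^2s'\,\vec e-\tfrac16s(s^2+s'^2)\vec f\,\Big)' .$$
Hence $\vec F_0$ obeys the rule. So do its offsets, since an offset does not change the displacement in a turn.

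Conversely, let $\vec F$ obey the rule, and let $L$ be a Cartesian component of $\vec F-\vec F_0$. Then $\int_0^{2\pi}L(\phi,s,s')\,\der\phi=0$ for all periodic $s$. So every periodic $s$ solves the Euler--Lagrange equation
$$L_s-L_{\tau\phi}-s'L_{\tau s}-s''L_{\tau\tau}=0 .$$
The values of $s,s',s''$ at a point are arbitrary. Therefore $L=L_0(\phi,s)+\tau L_1(\phi,s)$, and the form $L_0\der\phi+L_1\der s$ is closed. Its period on the cylinder of attitudes vanishes, so it is exact. Thus $\vec F-\vec F_0=\vec v_\phi+\tau\vec v_s$ for a function $\vec v$ of the attitude. Both laws are orthogonal to $\vec n$ for all $\tau$, so $\vec n\cdot\der\vec v=0$.
\end{proof}

\subsection{Twisted cubic on the distribution}
Consider the following coframe on $\cD$, defined on all of $\cC_*$:
\begin{equation}\label{coframe}
\omega^1=\der\phi,\qquad \omega^2=\der s,\qquad \omega^3=s^2\der\phi-2\,\der z,\qquad \omega^4=6\,\vec f\cdot\der\vec r-3s^2\der s .
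\end{equation}
On the velocities permitted by \eqref{F0} it takes the values $\dot\phi\,(1,\tau,\tau^2,\tau^3)$. Moreover,
$$\omega^1\wedge\omega^4-3\,\omega^2\wedge\omega^3=6\,\der\omega .$$
So the cones of $\vec F_0$ form a $G_2$ contact structure, which we call the \emph{soaring structure}. The one direction added by taking the closure is a level glide with constant attitude.

Let $H_4\subset\SE(3)$ be the group generated by the translations and by the rotations about vertical axes. Its Lie algebra is spanned by
$$\partial_x,\quad\partial_y,\quad\partial_z,\quad J=x\partial_y-y\partial_x+\partial_\phi .$$
It preserves $\omega$ and each of the forms \eqref{coframe}. The soaring structure is also preserved by the maps
\begin{equation}\label{scaling}
(x,y,z,\phi,s)\mapsto(\kappa^3x,\kappa^3y,\kappa^2z,\phi,\kappa s),\qquad\kappa\neq0,
\end{equation}
which multiply $\omega$ by $\kappa^3$ and $\omega^i$ by $\kappa^{i-1}$.

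\subsection{$G_2$ contact structure for a soaring mode man{\oe}uvre}
It remains to identify the soaring structure among all $G_2$ contact structures.

\begin{theorem}\label{soarthm}
Every steering law obeying the soaring rule defines a flat $G_2$ contact structure on $\cC_*$. Its infinitesimal symmetries are globally defined on $\cC_*$ and form the split real Lie algebra of type $G_2$. The structure defined by \eqref{F0} is invariant under $H_4$.
\end{theorem}
\begin{proof}
By Proposition \ref{law} it suffices to treat $\vec F_0$, and we have seen its invariance. Define a diffeomorphism $\delta_0$ from $\{|\phi|<\pi/2\}$ onto $\cE$ by
\begin{equation}\label{delta0}
\begin{gathered}
X=6y-s^3(2\cos\phi-\sec\phi),\qquad Y=2z-s^2\tan\phi,\qquad Z=6x+s^3\sin\phi\,(2+\sec^2\phi),\\
A=-\tan\phi,\qquad B=-3s\sec\phi .
\end{gathered}
\end{equation}
In $\der Z-A\,\der X-B\,\der Y$ the terms with $\der s$ and $\der\phi$ cancel, and what is left is $6\sec\phi\ \omega$. Now take a permitted velocity with $\dot\phi=1$ and $\dot s=\tau$. It has
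$$2\dot z=s^2-\tau^2,\qquad 6\dot y=(\tau^3+3s^2\tau)\cos\phi-3s(s^2-\tau^2)\sin\phi .$$
With $m=\tau\cos\phi+s\sin\phi$, differentiation of \eqref{delta0} gives
$$\big(\dot X,\ \dot Y,\ -\tfrac13\dot B,\ \dot A\big)=\sec^2\phi\ \big(m^3,\,-m^2,\,m,\,-1\big).$$
Hence $\delta_0$ is an isomorphism of $G_2$ contact structures. Its domain can be rotated to contain any point of $\cC_*$, so the soaring structure is flat.

By (D), $\delta_0$ extends to a developing map on the universal cover of $\cC_*$, where $\phi\in\R$. This map is real analytic, since locally it is composed of a rotation, $\delta_0$ and an element of $G$. So for each $V_h\in\fg$ the function $\omega(V_h)$ is analytic on the cover. For $|\phi|<\pi/2$ it equals $\frac16\cos\phi\ h(X,Y,Z,A,B)$. Since $h$ is a polynomial, we may clear denominators, and the equality persists wherever $\cos\phi\neq0$. Thus $\omega(V_h)$ is $2\pi$-periodic in $\phi$. A contact vector field is determined by this function, so $V_h$ descends to $\cC_*$.
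\end{proof}

In particular, \eqref{delta0} identifies the whole $G_2$ geometry of \cite{EN1} with one half of the soaring structure.

\section{Position independent $G_2$ aerobatics}\label{pos}
We now look for all flat $G_2$ man{\oe}uvres that are invariant under translations. By (D) the translations give a $3$-dimensional abelian subalgebra of $\fg$, so we begin with some algebra.

\subsection{Abelian subalgebras of dimension three}
Over algebraically closed fields these subalgebras are known, see \cite{Ma,PS}. We need the real case, and we give a direct argument.

Let $\alpha$ and $\beta$ be the short and the long simple root, and let $e_\gamma$ denote root vectors. We choose them so that
$$\fu=\Span(e_\beta,e_{\alpha+\beta},e_{2\alpha+\beta},e_{3\alpha+\beta},e_{3\alpha+2\beta}),$$
and we put
$$\fn=\R e_\alpha\oplus\fu,\qquad \fz=\Span(e_{3\alpha+\beta},e_{3\alpha+2\beta}).$$

\begin{lemma}\label{abelian}
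Every $3$-dimensional abelian subalgebra $\fa\subset\fg$ is conjugate under $G$ to
$$\Span\big(\lambda\partial_X+\mu V_X,\ \partial_Y,\ \partial_Z\big),\qquad\text{with}\quad(\lambda,\mu)=(1,0),\ (0,1)\ \text{or}\ (1,1).$$
\end{lemma}
\begin{proof}
The centralizer of a nonzero semisimple element of $\fg\otimes\mathbb C$ is a Cartan subalgebra or $\mathfrak{gl}(2,\mathbb C)$. Neither has a $3$-dimensional abelian subalgebra. As $\fa$ commutes with the semisimple parts of its elements, these parts vanish. By (BT) we may assume that $\fa\subset\fn$.

Suppose that $\fa\not\subset\fu$, and take $W\in\fa\cap(e_\alpha+\fu)$. Computing modulo $e_{3\alpha+2\beta}$, we see that the elements of $\fu$ commuting with $W$ lie in $\fz$. So $\fa=\R W\oplus\fz$. Since $[W,e_{3\alpha+\beta}]=0$, the element $W$ has no $e_\beta$ component. The group $\SL(2,\R)$ of the root $\beta$ preserves $\fz$ and $e_{2\alpha+\beta}$, and acts on $\Span(e_\alpha,e_{\alpha+\beta})$ by its standard representation. It therefore moves $\fa$ into $\fu$.

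We may thus assume that $\fa\subset\fu$. Then $\fa$ is the preimage of a Lagrangean plane $L\subset\fu/\R\partial_Z$. We identify this quotient with the contact hyperplane at the origin of $\cE$, and a vector $(w^1,\dots,w^4)$ there with the binary cubic
$$w^1\xi^3+3w^2\xi^2\eta+3w^3\xi\eta^2+w^4\eta^3 .$$
The symplectic form is \eqref{levi}. Linear substitutions in $\xi,\eta$ induce automorphisms of the Heisenberg group which preserve the cone, so they are realized in $G$.

We claim that some nonzero cubic in $L$ has a real multiple root. If none is divisible by $\eta^2$, then after a substitution $\xi\mapsto\xi+t\eta$ the plane $L$ has a basis
$$f=\xi^3+3c\,\xi\eta^2+d\,\eta^3,\qquad g=3\xi^2\eta+d'\eta^3 .$$
The Lagrangean condition is $d'=-3c$. For $\eta=1$ the Wronskian is
$$f'g-fg'=3\xi^4-18c\,\xi^2-6d\,\xi-9c^2 .$$
It is nonpositive at $\xi=0$, so it has a real zero. There a nontrivial combination of $f$ and $g$ has a multiple root, as claimed.

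After a substitution, $L$ therefore contains $\xi^2\eta$ or $\xi^3$. If $\xi^3\in L$, then $L\subset\{w^4=0\}$, so $L$ is spanned by $\xi^3$ and some $\xi(c_1\xi\eta+c_2\eta^2)$. Then $L$ contains $\xi^2\eta$ if $c_2=0$, and a cubic $\xi(\eta+t\xi)^2$ otherwise. So in every case we can arrange that $\xi^2\eta\in L$. This forces $L\subset\{w^3=0\}$, that is $L=\Span(\xi^2\eta,\lambda\xi^3+\mu\eta^3)$. Rescaling $\xi$ and $\eta$ finishes the proof.
\end{proof}

\subsection{Three normal forms}
Let $(x,y,z)$ be linear, not necessarily orthonormal, coordinates on $\R^3$. Where the disc is transverse to $\partial_z$, its plane is the kernel of $\der z-a\,\der x-b\,\der y$. This defines the slopes $a$ and $b$.

\begin{theorem}\label{three}
Let $U\subset\bbS^2$ be a simply connected domain, and consider a flat $G_2$ man{\oe}uvre on $\R^3\times U$ which is invariant under translations. Then there are linear coordinates on $\R^3$ with the following property. On the set where the disc is transverse to $\partial_z$, the man{\oe}uvre is an offset of the rule that a fixed one of the vectors
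$$\mathrm{(I)}\ \ \big(\dot x,\dot y,-\tfrac13\dot b,\dot a\big),\qquad
\mathrm{(II)}\ \ \big(-\dot a,\dot y,-\tfrac13\dot b,\dot x\big),\qquad
\mathrm{(III)}\ \ \big(\dot x,\dot y,-\tfrac13\dot b,\dot a+\dot x\big)$$
is in geometric progression. These three rules are flat. No two of them are related by linear maps and offsets, even locally.
\end{theorem}
\begin{proof}
For the three values of $(\lambda,\mu)$ in Lemma \ref{abelian}, introduce coordinates on $\cE$ by letting $(X,Y,Z,A,B)$ be, respectively,
$$(x,y,z,a,b),\qquad(-a,y,z-ax,x,b),\qquad\big(x,y,z+\tfrac12x^2,a+x,b\big).$$
In each case the contact form becomes $\der z-a\,\der x-b\,\der y$, and the three generators in the lemma become $\partial_x,\partial_y,\partial_z$. Engel's rule becomes (I), (II) or (III). So these rules are flat.

Now take the given man{\oe}uvre. By (D) and Lemma \ref{abelian}, we can choose a developing map $\delta$ and linear coordinates on $\R^3$ so that the translations $\partial_x,\partial_y,\partial_z$ correspond to $\lambda\partial_X+\mu V_X,\ \partial_Y,\ \partial_Z$. By Lemma \ref{boundary}, $\delta$ maps the set where $\partial_z\notin\cD$ into $\cE$. Write it there in the new coordinates on $\cE$. It preserves $a$ and $b$, because they are determined by the conditions that $\partial_x+a\partial_z$ and $\partial_y+b\partial_z$ lie in the contact distribution. It commutes with translations, so it sends $\vec r$ to $\vec r+\vec v(\vec n)$. It is a contact map, so $\vec n\cdot\der\vec v=0$.

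Finally, linear maps and offsets preserve the plane $\{\dot a=\dot b=0\}\subset\cD$. The restrictions of \eqref{quartic} to this plane are
$$0,\qquad -4\dot x\dot y^3,\qquad -\dot x(4\dot y^3+\dot x^3).$$
The second has a triple root and the third has four distinct complex roots, so the three are inequivalent.
\end{proof}

Rule (I) is the one in \cite[\S4.3]{EN1}, and by \eqref{delta0} soaring is also of type (I).

\subsection{Two attitudes are always lost}
Theorem \ref{three} leaves out a great circle of attitudes. The soaring structure extends across all but two points of this circle, and this cannot be improved.

\begin{theorem}\label{two}
If $U\subset\bbS^2$ is open and $\R^3\times U$ carries a flat $G_2$ man{\oe}uvre invariant under translations, then $\bbS^2\setminus U$ has at least two points.
\end{theorem}
\begin{proof}
Otherwise we may take $U$ to be the complement of one point. Choose $\delta$ and the linear coordinates as in the previous proof, and write $\omega^0=p_1\der x+p_2\der y+p_3\der z$. With $[h]=\omega^0(V_h)$ we have
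$$p_1=\mu[X]-\lambda[A],\qquad p_2=-[B],\qquad p_3=[1].$$
Let $\Gamma$ be the set of configurations with $\vec r=0$, $\vec n\in U$ and $p_3=0$. It is a great circle with at most one point removed, so it is connected. Along $\Gamma$ the point $(p_1,p_2)$ runs with nonzero speed through an ellipse centred at the origin, missing at most one point. In particular it enters every open quadrant, and the zeros of $p_2$ are simple.

By Lemma \ref{boundary}, on $\Gamma$ we have $\big([X],[Y],-\tfrac13[B],[A]\big)=(\xi^3,\xi^2\eta,\xi\eta^2,\eta^3)$, and so
$$p_1=\mu\xi^3-\lambda\eta^3,\qquad p_2=3\xi\eta^2 .$$
Here $(\xi,\eta)\neq0$. The cubic parametrization is an embedding of $\R^2\setminus\{0\}$, so $\xi$ and $\eta$ are smooth on $\Gamma$. A zero of $\eta$ would be a multiple zero of $p_2$. Hence $\eta$ has constant sign. If $\eta>0$, then $p_2<0$ implies $\xi<0$ and then $p_1<0$, so the quadrant $p_2<0<p_1$ is missed. If $\eta<0$, the opposite quadrant is missed. Both cases are impossible.
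\end{proof}

\section{Euclidean symmetries of $G_2$ aerobatics}\label{sym}
\subsection{Rotations and dilations}
The first obstruction does not involve flatness.

\begin{lemma}\label{rot}
No $G_2$ man{\oe}uvre defined near $(\vec r,\vec n)$ is preserved by the infinitesimal rotation about the line $\vec r+\R\vec n$, or by the infinitesimal dilation with centre $\vec r$.
\end{lemma}
\begin{proof}
Both vector fields vanish at $(\vec r,\vec n)$. The space $\cD$ at this point consists of the pairs $(\dot{\vec r},\dot{\vec n})\in\vec n^\perp\oplus\vec n^\perp$. The rotation acts on it with eigenvalues $i,i,-i,-i$, and the dilation with eigenvalues $1,1,0,0$. But the eigenvalues of an element of the irreducible $\mathfrak{gl}(2,\R)$ form an arithmetic progression, so they are all equal or all distinct.
\end{proof}

So a position independent $G_2$ man{\oe}uvre must break both the rotational symmetry and the scale invariance of $\R^3$. Nor would a different type of geometric structure help, because \emph{$\fg$ has no subalgebra isomorphic to $\mathfrak{se}(3)$}. Indeed, by Lemma \ref{abelian} and (BT) such a subalgebra would lie in a proper parabolic subalgebra. The semisimple part of the latter is $0$ or $\mathfrak{sl}(2,\R)$, so it cannot contain $\mathfrak{so}(3)$.

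\subsection{Motions of the plane inside $G_2$}
Call $(T_1,T_2,R)$ a \emph{Euclidean triple} if these are linearly independent elements of $\fg$ with
$$[T_1,T_2]=0,\qquad[R,T_1]=-T_2,\qquad[R,T_2]=T_1 .$$
These are the relations of $(\partial_x,\partial_y,J+p\,\partial_z)$, for any constant $p$.

\begin{lemma}\label{triple}
For every Euclidean triple, $\Span(T_1,T_2)$ is conjugate to $\fz$, and the centralizer of the triple is a line $\mathfrak c$. If $(T_1',T_2',R')$ is another Euclidean triple, with centralizer $\mathfrak c'$, then some element of $G$ sends $T_i$ to $T_i'$, $\mathfrak c$ to $\mathfrak c'$, and $R$ into $R'+\mathfrak c'$.
\end{lemma}
\begin{proof}
The plane $\fb=\Span(T_1,T_2)$ is the derived algebra of a solvable subalgebra, so it consists of nilpotent elements. By (BT) there is a parabolic subalgebra $\fq=\fq_0\oplus\fq_1\oplus\cdots$ which contains $R$ and has $\fb$ in its nilradical. Let $R_0$ be the $\fq_0$ component of $R$, and let $k\geq1$ be the lowest degree in which $\fb$ has a nonzero projection. As $\fb$ is irreducible under $R$, this projection is a plane $\bar\fb\subset\fq_k$. It is abelian, and $R_0$ acts on it with eigenvalues $\pm i$. In particular $\fq$ is not a Borel subalgebra, so $\fq_0\cong\mathfrak{gl}(2,\R)$.

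Suppose that $\fq$ is the parabolic with Heisenberg nilradical. Then $k=1$. The eigenvalues of $R_0$ on $\fq_1$ are $3\nu,\,2\nu+\bar\nu,\,\nu+2\bar\nu,\,3\bar\nu$ for a nonreal $\nu$. They have a common real part, which must be $0$. So they are the four distinct numbers $\pm\nu,\pm3\nu$, and $R_0$ acts trivially on $\fq_2$. The nondegenerate bracket on $\fq_1$ then pairs each eigenline with the opposite one. Thus $\bar\fb$ is not abelian, a contradiction.

So $\fq$ is the other maximal parabolic, and after conjugation
$$\fq_1=\Span(e_\alpha,e_{\alpha+\beta}),\qquad\fq_2=\R e_{2\alpha+\beta},\qquad\fq_3=\fz .$$
Since $\fq_1$ is not abelian, $k=3$ and $\fb=\fz$. The Levi subgroup acts on $\fz$ as the full group $\GL(\fz)$, so we can bring $(T_1,T_2)$ to a fixed basis. This determines $R_0$, which lies in the $\mathfrak{sl}(2,\R)$ of the root $\beta$. It is invertible on $\fq_1$ and $\fq_3$, and zero on $\fq_2$. Conjugating by $\exp\fq_1$ and then by $\exp\fq_3$, which fix $\fz$ pointwise, we get $R\in R_0+\fq_2$.

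The centralizer of $\fz$ is $\fq_1\oplus\fq_2\oplus\fq_3$, and the kernel of $\mathrm{ad}\,R$ on it is $\fq_2$. Hence $\mathfrak c=\fq_2$. Every triple can be brought to this form, which proves the lemma.
\end{proof}

\begin{lemma}\label{level}
At no point of $\cM$ do the vector fields of $\fz$ span a $2$-plane contained in the contact distribution.
\end{lemma}
\begin{proof}
By the Bruhat decomposition, each orbit of $\exp\fn$ in $\cM$ contains a point $\R e_\gamma$ with $\gamma$ a long root. Since $\exp\fn$ normalizes $\fz$, it suffices to consider these points. At $\R e_\gamma$ the field of a root vector $e_\rho$ is nonzero only if $(\rho,\gamma)<0$, and it is transverse to the contact distribution if $\rho=-\gamma$. So both long roots $3\alpha+\beta$ and $3\alpha+2\beta$ would have to make an angle of $120^\circ$ with $\gamma$. This is impossible, as the angle between them is $60^\circ$.
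\end{proof}

\subsection{Uniqueness of the soaring mode}
By Lemma \ref{rot}, the domain of an $H_4$-invariant $G_2$ man{\oe}uvre lies in $\cC_*$. If it is connected, it has the form $\{s\in I\}$ for an open interval $I$.

\begin{theorem}\label{unique}
The flat $H_4$-invariant $G_2$ man{\oe}uvres on $\{s\in I\}$ are exactly those given by the steering laws
\begin{equation}\label{family}
\dot{\vec r}=\ell\,\dot\phi\,\vec F_0+\dot{\vec v},\qquad
\vec v=(h-sh_s)\,\vec e+\epsilon s\,\vec f+(h_s+\epsilon\phi)\,\vec e_z,
\end{equation}
where $\ell\neq0$ and $\epsilon$ are constants and $h=h(s)$ is a smooth function. In every turn the displacement is $\ell\vec M+2\pi\epsilon\,\vec e_z$. Thus each of them obeys the soaring rule, up to a constant factor and a constant climb per turn.
\end{theorem}
\begin{proof}
In \eqref{family} the form $\der\vec v$ is single valued, equivariant under rotations about the vertical, and orthogonal to $\vec n$. So the law is $H_4$-invariant. Locally it is obtained from $\vec F_0$ by a homothety and an offset, so it is a flat $G_2$ man{\oe}uvre. The displacement follows from Proposition \ref{law}.

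Conversely, take a flat invariant man{\oe}uvre, and let $\delta$ be a developing map for it on $\{s\in I,\ |\phi|<\pi/2\}$. Each of $\delta$ and $\delta_0$ sends $(\partial_x,\partial_y,J)$ to a Euclidean triple, and $\partial_z$ to a generator of its centralizer. By Lemma \ref{triple} we may assume that
$$\delta_*(\partial_x,\ \partial_y,\ \partial_z,\ J)=\delta_{0*}(\partial_x,\ \partial_y,\ \kappa\partial_z,\ J+c\,\partial_z)$$
for constants $\kappa\neq0$ and $c$. The field $\partial_x$ is transverse to $\cD$, and $\delta_*\partial_x=6\partial_Z$. So $\delta$ takes values in $\cE$, by Lemma \ref{boundary}.

Let $\Phi$ be $\delta_0^{-1}\circ\delta$ followed by \eqref{scaling}. It is a local isomorphism to the soaring structure, and it multiplies every infinitesimal translation by $\kappa^3$. It therefore preserves the plane of the disc. Since $|\phi|<\pi/2$ on both sides, it preserves $\vec n$. With $\ell=\kappa^{-3}$ we get
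$$\Phi(\vec r,\vec n)=\big(\ell^{-1}(\vec r-\vec v(\vec n)),\vec n\big),\qquad\vec n\cdot\der\vec v=0 .$$
The field $\Phi_*J-J$ is a constant multiple of $\partial_z$. This means that $\vec v_\phi=\vec e_z\times\vec v+\epsilon\,\vec e_z$ for a constant $\epsilon$, so
$$\vec v=v_1(s)\,\vec e+v_2(s)\,\vec f+(v_3(s)+\epsilon\phi)\,\vec e_z .$$
Now $\vec n\cdot\der\vec v=0$ says that $v_2=\epsilon s$ and $\der v_1+s\,\der v_3=0$. With $h=v_1+sv_3$ we obtain \eqref{family} for $|\phi|<\pi/2$, and by invariance for all $\phi$.
\end{proof}

\subsection{A flat man{\oe}uvre on the whole configuration space}
If the rule may depend on altitude, no attitude need be lost. The contact embedding below is an analogue of the known identification of $J^1\bbS^1$ with the complement of a Legendrean unknot \cite{DG}.

\begin{proposition}\label{global}
There is a flat $G_2$ man{\oe}uvre on $\cC$ invariant under the horizontal translations. For each $p\neq0$ there is also one invariant under the screw motions generated by $J+p\,\partial_z$.
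\end{proposition}
\begin{proof}
The contact manifold $\cC$ is the space of cooriented tangent planes of $\R^3$, so diffeomorphisms lift to it as contact maps. Using $(x,y,z)\mapsto(x,y,e^z)$, we may work over the half-space $z>0$. There put $\vec p=\sqrt{2z}\,\vec n$. Then $(x,y,\vec p)\in\R^2\times(\R^3\setminus\{0\})$ are global coordinates, and $\der z=\vec p\cdot\der\vec p$. Set
$$X=x-p_1p_3,\quad Y=y-p_2p_3,\quad Z=p_3(p_1^2+p_2^2)+\tfrac13p_3^3,\quad A=-p_1,\quad B=-p_2 .$$
Then
$$\der Z-A\,\der X-B\,\der Y=p_1\der x+p_2\der y+p_3\,\vec p\cdot\der\vec p=\sqrt{2z}\ \omega^0 .$$
A map of $5$-manifolds which pulls back a contact form to a contact form is a local diffeomorphism. So we can pull back Engel's structure. The result is invariant under $\partial_x$ and $\partial_y$, which correspond to $\partial_X$ and $\partial_Y$.

After a rotation we have a flat man{\oe}uvre on $\cC$ invariant under $\partial_z$. The diffeomorphism $(x+iy,z)\mapsto(e^{iz/p}(x+iy),z)$ turns the vertical translations into the required screw motions.
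\end{proof}

\subsection{Flying around a planet}
By Lemma \ref{rot}, a $G_2$ man{\oe}uvre invariant under the rotations about the origin must avoid the configurations with $\vec r\times\vec n=0$. It need not avoid any others.

\begin{proposition}\label{planet}
There is an $\SO(3)$-invariant flat $G_2$ man{\oe}uvre on $\{\vec r\times\vec n\neq0\}$.
\end{proposition}
\begin{proof}
On this set we can write uniquely $\vec r=t\,\vec n+\rho\,\vec m$, with $\rho>0$ and $(\vec n,\vec m)$ orthonormal. So the set is the product of $\SO(3)$ with a half-plane, and
$$\rho^{-1}\omega^0=\vec n\cdot\der\vec m+\rho^{-1}\der t .$$

The group $\SU(2)\times\SU(2)$ covers a maximal compact subgroup of $G$, so it acts transitively on $\cM$. Let $\pi$ be an orbit map. The preimage under $\pi$ of the contact distribution is the kernel of a form $\sigma=\sigma_1+\sigma_2$, where $\sigma_i$ is left invariant on the $i$th factor. Neither $\sigma_i$ is zero, since $\sigma\wedge(\der\sigma)^2\neq0$. All nonzero left invariant $1$-forms on $\SU(2)$ agree up to scale and conjugation. We may therefore assume that $\sigma_1$ is the pullback of $\vec n\cdot\der\vec m$ from $\SO(3)$, and that in Euler angles on the second factor
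$$\sigma_2=c\,(\der\psi+\cos\vartheta\,\der\chi),\qquad c\neq0 .$$
Define a map $j$ from the half-plane to the second factor by
$$\cos\vartheta=e^{-1/\rho},\qquad c\,\chi=-t\,e^{1/\rho},\qquad c\,\psi=t\,(1+1/\rho).$$
Then $j^*\sigma_2=\rho^{-1}\der t$. So $(g,\rho,t)\mapsto\pi(g,j(\rho,t))$ is an $\SU(2)$-equivariant local contact diffeomorphism from the double cover of our set to $\cM$. The pullback of the flat structure is $\SU(2)$-invariant, and in particular it descends.
\end{proof}

\subsection{The list of groups}
We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak h$ be the Lie algebra of $H$, and let $\mathfrak t$ be its ideal of translations. The image of $\mathfrak h$ in $\mathfrak{so}(3)$ has dimension $0$, $1$ or $3$. In the last case either $H=\SE(3)$, or $\mathfrak t=0$, so that $H$ is compact and is the group $\SO(3)$ of rotations about a point. In the other two cases we may assume, after a rigid motion, that
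$$\mathfrak h=\mathfrak t,\qquad\text{or}\qquad\mathfrak h=\R(J+p\,\partial_z)\oplus\mathfrak t\quad\text{with}\quad[J,\mathfrak t]\subset\mathfrak t .$$
Then $H\subset H_4$. Part (1) now follows from Theorem \ref{soarthm}, Proposition \ref{planet} and Lemma \ref{rot}.

If $\mathfrak h$ contains an infinitesimal rotation about some line, then $H$ does not act freely. By Lemma \ref{rot} it preserves no $G_2$ man{\oe}uvre on the whole of $\cC$. The algebras in our list which contain no such rotation are:
\begin{itemize}
\item[(a)] translations of dimension at most $2$, and $\R(J+p\,\partial_z)$ with $p\neq0$;
\item[(b)] all translations;
\item[(c)] $\Span(\partial_x,\partial_y,J+p\,\partial_z)$ with $p\neq0$.
\end{itemize}
In case (a) the group acts freely and not transitively, and Proposition \ref{global} gives an invariant flat man{\oe}uvre on $\cC$.

In cases (b) and (c) the group acts simply transitively on $\R^3$, so $\cC\cong H\times\bbS^2$. Take the cones of Proposition \ref{global} along $\{0\}\times\bbS^2$ and move them by $H$. This gives an invariant $G_2$ man{\oe}uvre on $\cC$, and completes part (2).

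It remains to exclude flat invariant man{\oe}uvres in these two cases. For (b) this is Theorem \ref{two}. For (c), a flat man{\oe}uvre would have a developing map on the simply connected space $\cC$. By Lemma \ref{triple} we could choose it to send $\Span(\partial_x,\partial_y)$ to $\fz$. But where $\vec n=\vec e_z$ these two fields span a $2$-plane in $\cD$, which contradicts Lemma \ref{level}.
\end{proof}

\section{Outlook}
\subsection{Fully Euclidean man{\oe}uvres}
The results of \cite{EN1} on attacking and landing have the following converse.

\begin{proposition}
Among the Legendrean, CR and $G_2$ contact structures on $(\cC,\cD)$, the only flat ones invariant under $\SE(3)$ are that of the landing mode (and its conjugate) and, up to an offset $\vec r\mapsto\vec r+c\,\vec n$, that of the attacking mode.
\end{proposition}
\begin{proof}
Lemma \ref{rot} excludes $G_2$. The other structures are given by an operator $K$ on $\cD$, skew with respect to $\der\omega^0$, with $K^2=\pm1$. At one configuration identify $\vec n^\perp$ with $\mathbb C$, and $\cD$ with $\mathbb C^2\ni(\dot{\vec r},\dot{\vec n})$. Invariance makes $K$ complex linear. Skewness then gives $K=K_0+i\kappa$, with $K_0\in\mathfrak{sl}(2,\R)$ and $\kappa\in\R$, and $K^2=\pm1$ forces $\kappa K_0=0$. If $K_0=0$, then $K=\pm i$, which is the landing mode.

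If $K=K_0$ and $K^2=-1$, the Levi form is definite. Flatness would embed $\mathfrak{se}(3)$ in $\mathfrak{su}(3,1)$. The translations act nilpotently in every finite-dimensional representation of $\mathfrak{se}(3)$. By (BT) they would lie in a $5$-dimensional Heisenberg algebra normalized by $\mathfrak{so}(3)$. They would then contain its centre, which is absurd, as no line of translations is $\mathfrak{so}(3)$-invariant.

If $K=K_0$ and $K^2=1$, the eigenspaces are $\{\dot{\vec r}=c_\pm\dot{\vec n}\}$, with distinct constants $c_\pm\in\R\cup\{\infty\}$. If one constant is $\infty$, we have an offset of the attacking mode. Otherwise the maps $\vec r-c_\pm\vec n$ identify both leaf spaces with $\R^3$, and the translations are transitive on both. Flatness would embed $\mathfrak{se}(3)$ in $\mathfrak{sl}(4,\R)$ so that the translations have open orbits in both $\R\mathbb P^3$ and its dual. Their common kernel in $\R^4$ is a proper nonzero $\mathfrak{so}(3)$-submodule. So $\R^4=\R^3\oplus\R$ under $\mathfrak{so}(3)$, and the translations kill one summand and map the other into it. In $\R^4$ or in its dual their images then lie in one line. The corresponding projective orbits have dimension at most one, a contradiction.
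\end{proof}

\subsection{Soaring in higher dimensions}
The calculation in Theorem \ref{soarthm} uses only that $s^3/6$ is a cubic form. Let $N$ be any cubic form on a Euclidean space $W$. Let the saucer be a hyperplane disc in $\R^2\oplus W$, so that now $z,s,\tau\in W$, and replace \eqref{F0} by
$$\dot z=\dot\phi\,\big(\nabla N(s)-\nabla N(\tau)\big),\qquad \vec f\cdot\dot{\vec r}=\dot\phi\,\big(N(\tau)+\tau\cdot\nabla N(s)\big).$$
In the coordinates
\begin{gather*}
X=y-N(s)(2\cos\phi-\sec\phi),\qquad Y=z-\tan\phi\,\nabla N(s),\qquad Z=x+N(s)\sin\phi\,(2+\sec^2\phi),\\
A=-\tan\phi,\qquad B=-s\sec\phi,
\end{gather*}
the contact distribution is the kernel of $\der Z-A\,\der X-B\cdot\der Y$. The permitted velocities $(\dot X,\dot Y,\dot B,\dot A)$ are the multiples of $(N(m),-\nabla N(m),-m,-1)$, with $m\in W$.

Take for $N$ the determinant of $3\times3$ Hermitian matrices over the reals, complex numbers, quaternions or octonions. Then these are the standard flat contact models for real forms of $F_4$, $E_6$, $E_7$ and $E_8$, see \cite{The}. So soaring saucers in $\R^8$, $\R^{11}$, $\R^{17}$ and $\R^{29}$ realize the other four exceptional types. We have not determined the analogues of Theorems \ref{main} and \ref{unique} for them.

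\end{document}
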